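\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cl}{Cl}
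\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\AS}{AS}

\begin{document}

\title{A short proof of the index theorem for\\ higher orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For proper, cocompact actions by linear reductive Lie groups, Hochs, Song and Tang
computed the pairing of the equivariant index of a Dirac operator with higher orbital
integrals. We give a short proof of their theorem that uses only kernels of finite
propagation. The formula is deduced from uniqueness for the wave equation, the Chern
number of the Bott element, and the local equivariant index theorem on closed manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a connected, linear, real reductive Lie group $G$ acts properly and
cocompactly on a manifold $X$. The assembly map \cite{BCH} assigns to an equivariant
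Dirac operator $D$ on $X$ a class
\[
\ind_G(D)\in K_*(C^*_r(G)),
\]
and one would like to compute its pairings with cyclic cocycles. This was done for the
von Neumann trace by Connes--Moscovici \cite{CM82} and Wang \cite{Wang}, for orbital
integrals by Hochs--Wang \cite{HW}, and for cocycles from group cohomology by
Pflaum--Posthuma--Tang \cite{PPT}. Song and Tang \cite{ST} then attached a cocycle
$\Phi^P_x$, a \emph{higher orbital integral}, to a cuspidal parabolic subgroup $P=MAN$
and a semisimple element $x\in M$. These cocycles separate the points of
$K_*(C^*_r(G))$. Hochs, Song and Tang \cite{HST} expressed
$\langle\Phi^P_x,\ind_G(D)\rangle$ as an integral over the fixed points of $x$ in
$X/AN$. Their result is Theorem \ref{thm index} below, and the purpose of this paper is
to prove it in a simpler way.

The proof in \cite{HST} represents the index by heat operators, and most of its length
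goes into controlling these at infinity. It ends with an appeal to the index theorems of
\cite{HW} and \cite{PPT}. Piazza, Posthuma, Song and Tang \cite{PPST} later completed
the heat kernel analysis behind \cite{HW} and extended the method of \cite{HST} to
manifolds with boundary. A general treatment of the decay of heat kernel idempotents is
given in \cite{GHW}.

We build the index from the wave operator for bounded times instead. The resulting
idempotent has finite propagation, so it acts on \emph{all} smooth sections. In
particular, it acts on the sections that transform under $AN$ by a character, which are
sections over $X/AN$. Uniqueness for the wave equation identifies this action at once,
and the rest is a calculation with Chern--Weil forms on $\ka^*$. Table \ref{table}
compares the two proofs. We use no results from \cite{HST}, \cite{HW} or \cite{PPT}.

\begin{table}[ht]
\centering\small
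\begin{tabular}{|p{3.1cm}|p{4.7cm}|p{3.6cm}|}
\hline
step & in \cite{HST} & here\\ \hline
the idempotent is in the domain of $\Phi^P_x$ & Plancherel theory, Arthur's description
of the Schwartz algebra, $K$-type estimates & compact support\\ \hline
dividing by $N$ & heat kernel identities and Gaussian bounds & uniqueness for the wave
equation\\ \hline
dividing by $A$ & Kasparov and cup products, the index theorem of \cite{PPT} & a
reflection and the Bott element\\ \hline
the fixed point formula for $M$ & the index theorem of \cite{HW}, Gaussian orbital
integrals & the local index theorem on a closed manifold\\ \hline
\end{tabular}
\caption{The two proofs of Theorem \ref{thm index}}
\label{table}
\end{table}

Several ideas are borrowed. The plan of reducing from $G$ to $M$, the change of variables
in Proposition \ref{prop cocycle} and the use of suspension in odd dimensions come from
\cite{HST}. A Fourier transform formula for $\Phi^P_x$, on the tempered dual of $G$,
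appears in \cite{ST}. Properly supported representatives of the index go back to
\cite{CM82,CM90}, and wave equation functional calculus to \cite{Chernoff,CGT}.
Compactly supported substitutes for heat kernels are used to prove a fixed point formula
on Lie groupoids in \cite{SLLS}. What we add is the use of this calculus for the descent
to $X/AN$, the direct evaluation in Proposition \ref{prop reduction}, and the vanishing
argument based on Lemma \ref{lem J}.

\section{An index theorem}

Fix a maximal compact subgroup $K<G$, with Cartan involution $\theta$ and Cartan
decomposition $\kg=\kk\oplus\kp$. Let $X$ be a Riemannian manifold with a proper,
cocompact, isometric $G$-action and an equivariant $\Spinc$-structure, with spinor bundle
$S$. Let $W\to X$ be a Hermitian $G$-vector bundle, and let $D$ be an invariant twisted
$\Spinc$-Dirac operator on $E:=S\otimes W$. Clifford multiplication satisfies
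$c(v)^2=-|v|^2$, and spinors in dimension $2r$ are graded by
$i^rc(e_1)\cdots c(e_{2r})$, for an oriented orthonormal basis.

\subsection{Cocycles}

Let $P=MAN$ be a cuspidal parabolic subgroup, with $MA$ stable under $\theta$. Put
$K_M:=K\cap M$ and $l:=\dim A$, and let $T<K_M$ be a maximal torus. One calls $P$
\emph{maximal cuspidal} if $\rank K_M=\rank K$. Normalise Haar measures so that $K$ has
volume $1$ and
\begin{equation}\label{eq Haar}
\int_G f(g)\,dg=\int f(knma)\,dk\,dn\,dm\,da=\int f(mank)\,dm\,da\,dn\,dk.
\end{equation}
Choose linear coordinates on $\ka$ in which $da$ is Lebesgue measure. They orient $\ka$
and $\ka^*$ and define a determinant on $\ka^l$. Set $H(knma):=\log a$.

Let $x\in M$ be semisimple, with centraliser $Z<M$. The group $Z$ is unimodular, and we
choose invariant measures with $dm=dz\,d(hZ)$. The conjugacy class of $x$ is closed, so
the map $hZ\mapsto hxh^{-1}$ is proper. The higher orbital integral is
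\begin{multline}\label{eq cocycle}
\Phi^P_x(f_0,\dots,f_l):=\int_{M/Z}\int_{K\times N}\int_{G^l}
\det\bigl(H(g_1\cdots g_lk),H(g_2\cdots g_lk),\dots,H(g_lk)\bigr)\\
f_0\bigl(khxh^{-1}nk^{-1}(g_1\cdots g_l)^{-1}\bigr)f_1(g_1)\cdots f_l(g_l)\,
dg_1\cdots dg_l\,dk\,dn\,d(hZ).
\end{multline}
It is a continuous cyclic cocycle on the Harish-Chandra Schwartz algebra $\cC(G)$, and
$K_*(\cC(G))=K_*(C^*_r(G))$; see \cite{ST}. These two facts are needed only to give the
pairing a meaning.

\subsection{An index pairing}\label{sec pairing}

We normalise pairings so that the Dirac operator on $G=X=\R^l$ gives $1$, as in
\cite{HST}. Explicitly, a cocycle $\varphi$ of degree $2r$ pairs with an idempotent $q$ as
\[
\frac{(2\pi i)^r}{r!}(\varphi\#\Tr)(q,\dots,q).
\]
The odd pairing is scaled to be compatible with suspension \cite{ENN}. This means that
\begin{equation}\label{eq suspension}
\langle\varphi\#\epsilon,\,y\times\ind_{\R}(D_{\R})\rangle=\langle\varphi,y\rangle,
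\qquad \epsilon(f_0,f_1):=\int_\R tf_0(-t)f_1(t)\,dt,
\end{equation}
for odd $\varphi$ and $y$. Classes of opposite parity pair to zero.

The group $AN$ acts freely on $X$, and $M$ acts properly and cocompactly on
$X_M:=X/AN$. The tangent spaces to the $N$-orbits form a bundle $\cV\to X_M$ with fibre
$\kn$, and $TX/AN\cong TX_M\oplus\cV\oplus\ka$. Let $F_{AN}$ be the graded spinor bundle
of $\cV$. The $\Spinc$-structure on $X$ induces one on $X_M$, with spinor bundle $S_{AN}$
and determinant line bundle $L_{\det}$. If $P$ is maximal cuspidal, then
$\dim\kn=\dim K/K_M$ is even and
\[
S/AN=S_{AN}\otimes F_{AN}\otimes S_{\ka},
\]
where $S_\ka$ is the spinor module of $\ka$. Put $W_{AN}:=F_{AN}\otimes W/AN$. Let $\cN$
be the normal bundle of the fixed point set $X_M^x$, with curvature $R^{\cN}$. Choose
$\chi_x\in C^\infty_c(X_M^x)$ with $\int_Z\chi_x(zp)\,dz=1$ for all $p\in X_M^x$.

\begin{theorem}[{\cite[Theorem 2.1]{HST}}]\label{thm index}
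If $x\in T$, then
\begin{equation}\label{eq index}
\langle\Phi^P_x,\ind_G(D)\rangle=\int_{X_M^x}\chi_x\,
\frac{\hat A(X_M^x)\,\ch([W_{AN}|_{\supp\chi_x}](x))\,e^{c_1(L_{\det}|_{X_M^x})}}
{\det(1-xe^{-R^{\cN}/2\pi i})^{1/2}}.
\end{equation}
For semisimple $x\in M$, the pairing vanishes if $P$ is not maximal cuspidal, and also if
$x$ belongs to no compact subgroup of $M$.
\end{theorem}

\begin{remark}\label{rem AS}
The fraction in \eqref{eq index} is the notation of \cite{HST} for the classical
Atiyah--Segal--Singer density $\AS_x$, and we read it as such. Thus the exponential stands
for the $x$-equivariant Chern character of a square root of $L_{\det}$, and the action of
$x$ on $S_{AN}$ fixes the branches of the roots. Separately, $S_{AN}$ and $F_{AN}$ may be
equivariant only for a double cover of the identity component of $M$. But $\AS_x$ depends
only on the $M$-equivariant Clifford module $S_{AN}\otimes W_{AN}$ and its invariant
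connection, so it is $Z$-invariant. Since $Z$ is unimodular, the integral does not depend
on $\chi_x$ and is unchanged by adding the differential of an invariant form. So neither
side of \eqref{eq index} depends on the invariant metrics and connections.
\end{remark}

\subsection{Idea of the proof}

We turn $D$ into a family of operators $D(\nu)$ on $X_M$, for $\nu\in\ka^*$. The left hand
side of \eqref{eq index} becomes a Chern--Weil integral over $\ka^*$ (Proposition
\ref{prop cocycle}). The family is homotopic to the product of a Dirac operator $D_M$ on
$X_M$ with the Bott element, so this integral is an orbital supertrace of a function of
$D_M$ (Proposition \ref{prop reduction}). That supertrace only involves a compact part of
$X_M$, where the following classical result applies.

\begin{theorem}[{\cite[Theorems 6.11 and 6.16]{BGV}}]\label{thm local}
Let $V$ be a closed, oriented, even-dimensional Riemannian manifold, carrying a Hermitian
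Clifford module with grading $\gamma$ and a Clifford connection, all invariant under a
torus $T$. Let $D_V$ be the associated Dirac operator. Then for $x\in T$ and
$\chi\in C^\infty(V)$,
\[
\lim_{t\downarrow0}\Tr\bigl(\chi\gamma e^{-tD_V^2}x\bigr)=\int_{V^x}\chi\AS_x.
\]
\end{theorem}

Until Subsection \ref{sec proof}, we assume that $\dim X$ and $l=2r$ are even.

\section{The index pairing on $X$}

\subsection{A slice}\label{sec slice}

By Abels' theorem \cite{Abels}, $X=G\times_KY$ for a compact, $K$-invariant submanifold
$Y$. Hence $X_M=M\times_{K_M}Y$ and $X=NA\cdot X_M\cong N\times A\times X_M$. Fix a
$K$-invariant smooth measure $dy$ on $Y$, and give $X$ and $X_M$ the images of $dg\,dy$
and $dm\,dy$.

Let $\cA_G$ be the algebra of $G$-invariant operators on $\Gamma^\infty(E)$ with smooth
kernels of finite propagation. For $\kappa\in\cA_G$ and $g\in G$, let $\tilde\kappa(g)$ be
the smoothing operator on $E|_Y$ with kernel $\kappa(y,gy')g$. The function
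$\tilde\kappa$ is smooth and compactly supported, and
\begin{equation}\label{eq slice}
(\kappa s)|_Y=\int_G\tilde\kappa(g)\,(g^{-1}s)|_Y\,dg,\qquad
\tilde\kappa(kgk')=k\tilde\kappa(g)k'\quad(k,k'\in K).
\end{equation}
Conversely, \eqref{eq slice} defines an element of $\cA_G$ for every such bi-equivariant
function. Composition of operators corresponds to convolution. We define $\cA_M$ in the
same way, for any $M$-equivariant vector bundle over $X_M$.

\subsection{Functional calculus}

Let $\PW_R$ be the space of functions $f(\lambda)=\int\hat f(t)e^{it\lambda}\,dt$ with
$\hat f$ smooth and supported in $[-R,R]$, in the Schwartz topology. Put
$\PW:=\bigcup_R\PW_R$. By the Paley--Wiener theorem, $\PW_R$ consists of the Schwartz
functions that extend to entire functions of exponential type at most $R$.

Consider a Hermitian Clifford module over a complete Riemannian manifold. A first order
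differential operator $Q$ on it is \emph{of Dirac type} if $[Q,w]=c(dw)$ for all smooth
functions $w$. We do not require $Q$ to be symmetric. The system $\partial_ts_t=iQs_t$ is
symmetric hyperbolic, with propagation speed $1$. So it has a unique smooth solution for
every smooth section $s_0$, regardless of its growth. For $f\in\PW$, define
\[
f(Q)s_0:=\int\hat f(t)s_t\,dt.
\]
For symmetric $Q$, this agrees with the operator given by the spectral theorem. The next
lemma is standard; compare \cite{Chernoff,CGT} and \cite[Section 10.3]{HR}.

\begin{lemma}\label{lem wave}
\begin{enumerate}
\item[(a)] The map $f\mapsto f(Q)$ is multiplicative, and $(\lambda f)(Q)=Qf(Q)$.
\item[(b)] For $f\in\PW_R$, the operator $f(Q)$ has a smooth kernel of propagation at most
$R$. Its restriction to $\{p\}\times(\cdot)$ depends only on $Q$ within distance $R$ of
$p$. The kernel depends continuously on $f\in\PW_R$, and smoothly on $u$ if $Q=Q_0+uB$ for
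a bundle endomorphism $B$.
\item[(c)] Let $Q'$ be another operator of Dirac type, possibly on another manifold. If
$j$ is a continuous linear map between the spaces of smooth sections and $Qj=jQ'$, then
$f(Q)j=jf(Q')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the group law and integration by parts. By the energy estimates for
hyperbolic systems, $Q^kf(Q)=(\lambda^kf)(Q)$ is bounded on all local Sobolev spaces,
continuously in $f$ and smoothly in $u$. Ellipticity of $Q$ and finite propagation speed
then give (b). In (c), the map $j$ takes solutions to solutions, and solutions are unique.
\end{proof}

\subsection{The index on $X$}

Fix an even function $\phi\in\PW$ with $\phi(0)=1$. Then
$\psi:=\phi(1-\phi^2)/\lambda$ is an odd element of $\PW$. Suppose that $Q$ is odd for a
grading $\gamma$, and let $1_\pm:=(1\pm\gamma)/2$. Define
\begin{equation}\label{eq idempotent}
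\eta(Q):=\gamma\phi^2(Q)+Q\phi(Q)1_++\psi(Q)1_-,\qquad q(Q):=1_-+\eta(Q).
\end{equation}
In block form, $q(Q)$ is
$\left(\begin{smallmatrix}\phi^2&\psi\\ \lambda\phi&1-\phi^2\end{smallmatrix}\right)$
evaluated at $Q$. So it is an idempotent, by Lemma \ref{lem wave}(a).

For $\phi=e^{-\lambda^2/2}$, the same formula gives the Connes--Moscovici representative
$[q(D)]-[1_-]$ of $\ind_G(D)$; see \cite[p.~356]{CM90} and \cite{HW,PP}. The even Schwartz
functions with $\phi(0)=1$ form a convex set, and $q(D)$ is norm-continuous along line
segments in it. So our $q(D)$ represents $\ind_G(D)$ as well. By Lemma \ref{lem wave},
$\eta:=\eta(D)$ lies in $\cA_G$. Hence $\tilde\eta$ is a compactly supported smooth
function on $G$ with trace class values. The usual description of the pairing in terms of
such functions \cite{PP,PPST} reads
\begin{equation}\label{eq pairing}
\langle\Phi^P_x,\ind_G(D)\rangle
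=\frac{(2\pi i)^r}{r!}(\Phi^P_x\#\Tr)(\tilde\eta,\dots,\tilde\eta).
\end{equation}
Here $\Phi^P_x\#\Tr$ is \eqref{eq cocycle} with the operator trace applied to the product
of the $f_j$.

\section{An index pairing on $X/AN$}

\subsection{The orbital trace}

For $\kappa\in\cA_M$, put
\[
\tau_x(\kappa):=\int_{M/Z}\Tr\tilde\kappa(hxh^{-1})\,d(hZ).
\]
The integrand has compact support. Invariance of $d(hZ)$ makes $\tau_x$ a trace. It is
also invariant under conjugation by $M$-invariant bundle automorphisms, so it vanishes on
odd operators.

\begin{lemma}\label{lem trace}
There is a function $\chi\in C_c^\infty(X_M)$, with $\int_Z\chi(zp)\,dz=1$ for all
$p\in X_M^x$, such that
\[
\tau_x(\kappa)=\Tr(\chi\kappa x)
\]
for all $\kappa\in\cA_M$ of propagation at most $1$. If $x$ lies in no compact subgroup of
$M$, then $\tau_x$ vanishes on all kernels of sufficiently small propagation.
\end{lemma}
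\begin{proof}
Let $C:=\{p\in X_M;\ d(p,xp)\le1\}$. If $p=h^{-1}y\in C$ with $y\in Y$, then
$d(y,hxh^{-1}y)\le1$. This confines $hxh^{-1}$, and hence $hZ$, to a compact set. So $C/Z$
is compact, and we can choose $\chi\in C_c^\infty(X_M)$ with $\int_Z\chi(zp)\,dz=1$ on $C$.

The function $\omega(p):=\tr(\kappa(p,xp)x)$ is $Z$-invariant and supported in $C$, and
$\Tr\tilde\kappa(hxh^{-1})=\int_Y\omega(h^{-1}y)\,dy$. Therefore
\[
\Tr(\chi\kappa x)=\int_M\int_Y(\chi\omega)(h^{-1}y)\,dy\,dh
=\int_{M/Z}\int_Y\omega(h^{-1}y)\,dy\,d(hZ)=\tau_x(\kappa).
\]
If $x$ lies in no compact subgroup, it has no fixed points. Since $C/Z$ is compact,
$d(p,xp)$ then has a positive lower bound, and $\omega=0$ when the propagation of $\kappa$
is below this bound.
\end{proof}

\subsection{Cocycles on $G$ and $M$}

Define $\alpha\colon X\to\ka$ by $\alpha(namy):=\log a$. For $\nu\in\ka^*$, let
\[
j_\nu\colon\Gamma^\infty(E/AN)\to\Gamma^\infty(E)
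\]
be pullback followed by multiplication by $e^{i\nu(\alpha)}$. This map is injective and
$M$-equivariant. Its image consists of the sections $s$ with
$(an)^{-1}s=e^{i\nu(\log a)}s$ for all $a\in A$ and $n\in N$. So a $G$-invariant operator
$Q$ on $\Gamma^\infty(E)$ induces $M$-invariant operators $Q(\nu)$ on
$\Gamma^\infty(E/AN)$, by $Qj_\nu=j_\nu Q(\nu)$. Lemma \ref{lem wave}(c) gives
\begin{equation}\label{eq descent}
\eta(D)(\nu)=\eta(D(\nu)).
\end{equation}
For $\kappa\in\cA_G$, writing $g=mank$ in \eqref{eq slice} shows that
$\kappa(\nu)\in\cA_M$, with
\begin{equation}\label{eq Fourier}
\widetilde{\kappa(\nu)}(m)=\int_A\int_Ne^{i\nu(\log a)}\tilde\kappa(man)\,dn\,da.
\end{equation}
This is a Schwartz function of $\nu$, and its support in $m$ lies in a fixed compact set.

\begin{proposition}\label{prop cocycle}
For all $\kappa_0,\dots,\kappa_l\in\cA_G$,
\[
(\Phi^P_x\#\Tr)(\tilde\kappa_0,\dots,\tilde\kappa_l)=\frac1{(2\pi i)^l}\int_{\ka^*}
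\tau_x\bigl(\kappa_0(\nu)\,d\kappa_1(\nu)\cdots d\kappa_l(\nu)\bigr).
\]
\end{proposition}
\begin{proof}
In \eqref{eq cocycle}, use \eqref{eq Haar} to substitute $g_j\cdots g_lk=k_jn_jb_j$, with
$b_j\in MA$. The elements of $K$ cancel under the trace, by \eqref{eq slice}. What remains
of the product is
\[
\tilde\kappa_0(hxh^{-1}nb_1^{-1}n_1^{-1})\,
\tilde\kappa_1(n_1b_1b_2^{-1}n_2^{-1})\cdots\tilde\kappa_l(n_lb_l).
\]
Write $b_jb_{j+1}^{-1}=m_ja_j$ for $1\le j\le l$, where $b_{l+1}:=e$, and put
\[
m_0:=hxh^{-1}(m_1\cdots m_l)^{-1},\qquad a_0:=(a_1\cdots a_l)^{-1}.
\]
Column operations turn the determinant into $\det(\log a_1,\dots,\log a_l)$.

Now integrate over $n,n_1,\dots,n_l$, in this order. As $MA$ normalises $N$ and $M$
preserves $dn$, the $j$th factor becomes
\[
\int_N\tilde\kappa_j(nm_ja_j)\,dn=\delta(a_j)\int_N\tilde\kappa_j(m_ja_jn)\,dn,
\]
for a character $\delta$ of $A$. Since $\delta(a_0)\cdots\delta(a_l)=1$, the left hand side
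of the claimed equality is
\begin{equation}\label{eq unfolded}
\int_{M/Z}\int_{(MA)^l}\det(\log a_1,\dots,\log a_l)\,
\Tr\prod_{j=0}^l\Bigl(\int_N\tilde\kappa_j(m_ja_jn)\,dn\Bigr).
\end{equation}
On the right hand side, insert \eqref{eq Fourier}. The differentials produce the factor
$i^l\det(\log a_1,\dots,\log a_l)\,d\nu_1\wedge\dots\wedge d\nu_l$. By Fourier inversion,
the integral over $\nu$ contributes $(2\pi)^l$ and imposes $a_0\cdots a_l=e$. This gives
\eqref{eq unfolded} again.
\end{proof}

\subsection{The Dirac operator on $X/AN$}

We use the invariant metric on $X$ for which $T_yX=\kp\cdot y\oplus T_yY$ is an orthogonal
sum for $y\in Y$, and $\kp\to\kp\cdot y$ is isometric. Here $\kp$ has a $K$-invariant inner
product for which the decomposition
\[
\kp=\ka\oplus(\kp\cap\km)\oplus(1-\theta)\kn
\]
is orthogonal. We give $X_M$ the quotient metric.

The form $d\alpha_y$ vanishes on $T_yY$, on $\km\cdot y$ and on $\kn\cdot y$. It also
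vanishes on $((1-\theta)\kn)\cdot y$, because $(1+\theta)\kn\subset\kk$ and
$\kk\cdot y\subset T_yY$. So $d\alpha_y$ is the orthogonal projection onto
$\ka\cdot y\cong\ka$. Since $d\alpha$ is $P$-invariant and $X=PY$, we obtain an
$M$-invariant \emph{orthogonal} decomposition
\[
TX/AN=TX_M\oplus\cV\oplus\ka,
\]
in which the gradient of $\nu(\alpha)$ is the constant vector $\nu\in\ka^*\cong\ka$.
Because $l$ is even, it follows that
\[
E/AN=E_M\otimes S_\ka,
\]
as a graded tensor product, where $E_M$ is a graded $M$-equivariant module over
$\Cl(TX_M\oplus\cV)$. For maximal cuspidal $P$, we have $E_M=S_{AN}\otimes W_{AN}$. From
now on, $\gamma$ is the grading on $E_M$ and $\gamma_\ka$ the one on $S_\ka$.

Let $D_M$ be \emph{any} odd, symmetric, $M$-invariant operator of Dirac type on $E_M$, for
example the Dirac operator of an invariant Clifford connection. Functions pulled back from
$X_M$ have gradients in the summand $TX_M$, so $D(0)$ is of Dirac type too. Hence
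$B:=D(0)-D_M\otimes1$ is an odd, invariant bundle endomorphism. By the Leibniz rule,
$D(\nu)$ is the case $u=1$ of
\begin{equation}\label{eq family}
D_u(\nu):=D_M\otimes1+\gamma\otimes ic(\nu)+uB.
\end{equation}

\subsection{Integrating over $\ka^*$}

\begin{proposition}\label{prop reduction}
There is an even function $f\in\PW$ with $f(0)=1$ such that
\[
\langle\Phi^P_x,\ind_G(D)\rangle=\tau_x(\gamma f(D_M)).
\]
\end{proposition}
\begin{proof}
\emph{Removing $B$.} Put $\eta_u(\nu):=\eta(D_u(\nu))$ and
\[
I(u):=\frac1{r!\,(2\pi i)^r}\int_{\ka^*}\tau_x\bigl(\eta_u(d\eta_u)^l\bigr).
\]
By \eqref{eq pairing}, \eqref{eq descent} and Proposition \ref{prop cocycle}, the pairing
equals $I(1)$.

Let $D_A$ be the Dirac operator on $A$. The family \eqref{eq family} is induced by the
$MA$-invariant operator $D_M\otimes1+\gamma\otimes D_A+uB$ on $X_M\times A$, which is of
Dirac type. So \eqref{eq descent} and \eqref{eq Fourier}, with $MA$ in place of $G$, and
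Lemma \ref{lem wave}(b) show that $\eta_u(\nu)$ is smooth in $u$ and Schwartz in $\nu$,
with bounded propagation. Now let $d$ be the differential on $[0,1]\times\ka^*$, and let
$q_u:=1_-+\eta_u$. Then
\[
d\,\tau_x\bigl(\eta_u(d\eta_u)^l\bigr)=\tau_x\bigl((dq_u)^{l+1}\bigr)=0,
\]
because the involution $2q_u-1$ anticommutes with $dq_u$ and $l+1$ is odd. By Stokes'
theorem, $I(1)=I(0)$. If $l=0$, we are done, with $f=\phi^2$. Suppose that $l>0$.

\emph{A universal expression for $I(0)$.} Let $\cR:=\PW\oplus\gamma\,\PW$ be the algebra
with relations $\gamma^2=1$ and $\gamma w(\lambda)=w(-\lambda)\gamma$. Substituting $D_M$
for $\lambda$ defines a homomorphism $\cR\to\cA_M$. Write
\[
\gamma':=\gamma\otimes\gamma_\ka,\qquad
\Lambda(\nu):=\lambda\otimes1+\gamma\otimes ic(\nu),\qquad
\mu:=(\lambda^2+|\nu|^2)^{1/2}.
\]
Since $D_0(\nu)^2=D_M^2+|\nu|^2$, the operator $\eta_0(\nu)$ is the image of
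\[
\xi(\nu):=\gamma'\phi(\mu)^2+\Lambda(\nu)\Bigl(\phi(\mu)\frac{1+\gamma'}2
+\frac{\psi(\mu)}{\mu}\,\frac{1-\gamma'}2\Bigr)\ \in\cR\otimes\End(S_\ka).
\]
Indeed, an even element of $\PW_R$ evaluated at $\mu$ is Schwartz in $(\lambda,\nu)$, and
is entire of exponential type at most $R$ in $\lambda$. For the same reason, there are
$w_1,w_2\in\PW$ with
\begin{equation}\label{eq universal}
\frac1{r!\,(2\pi i)^r}\int_{\ka^*}\tr_{S_\ka}\bigl(\xi(d\xi)^l\bigr)=w_1+\gamma w_2,
\end{equation}
and $I(0)=\tau_x\bigl(w_1(D_M)+\gamma w_2(D_M)\bigr)$. The odd part of $w_2$ does not
contribute to this trace. So it suffices to show that $w_1=0$ and $w_2(0)=1$.

\emph{A reflection.} Let $v\in\ka^*$ be a unit vector, and $\sigma$ the reflection in
$v^\perp$. Let $\Theta$ be the automorphism of $\cR\otimes\End(S_\ka)$ that fixes $\PW$,
sends $\gamma$ to $-\gamma$, and conjugates $\End(S_\ka)$ by $c(v)$. This conjugation sends
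$\gamma_\ka$ to $-\gamma_\ka$ and $c(\nu)$ to $-c(\sigma\nu)$. So $\Theta$ fixes $\gamma'$
and sends $\Lambda(\nu)$ to $\Lambda(\sigma\nu)$, whence $\Theta\xi=\sigma^*\xi$. As
$\sigma$ reverses orientation, \eqref{eq universal} gives
$w_1-\gamma w_2=-(w_1+\gamma w_2)$. Thus $w_1=0$.

\emph{The Bott element.} Apply the character $\lambda\mapsto0$, $\gamma\mapsto1$ of $\cR$
to \eqref{eq universal}. It sends $\xi(\nu)$ to $\beta(\nu)-1_-$, where
$\beta(\nu):=q(ic(\nu))$. This idempotent represents the Bott element of $\ka^*$, the class
of the symbol $ic(\nu)\colon S_\ka^+\to S_\ka^-$. Hence
\[
w_2(0)=\frac1{r!\,(2\pi i)^r}\int_{\ka^*}\tr\bigl((\beta-1_-)(d\beta)^l\bigr)
\]
is the Chern number of the Bott element, which is $1$. To check the sign, take $l=2$ and
$z=\nu_1+i\nu_2$. Then $\beta$ is homotopic to the projection $\beta'$ onto $\C\cdot(1,z)$,
and $\tr(\beta'(d\beta')^2)=(1+|z|^2)^{-2}d\bar z\wedge dz$ has integral $2\pi i$. The Bott
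element and the Chern character are multiplicative, which gives the general case.
\end{proof}

\section{Proof of the index theorem}

\subsection{Two lemmas}

The first lemma is the McKean--Singer argument.

\begin{lemma}\label{lem MS}
For every even $f\in\PW$,
\[
\tau_x(\gamma f(D_M))=f(0)\,\langle\Phi^P_x,\ind_G(D)\rangle.
\]
\end{lemma}
\begin{proof}
By Proposition \ref{prop reduction} and linearity, we may assume that $f(0)=0$. Then
$f_1:=f/\lambda$ and $f_2:=\lambda\phi(\varepsilon\lambda)$ are odd elements of $\PW$, for
$\varepsilon>0$. The operators $f_1(D_M)$ and $f_2(D_M)$ commute with each other and
anticommute with $\gamma$. So the trace property gives
$\tau_x(\gamma(f_1f_2)(D_M))=0$. As $\varepsilon\downarrow0$, the product $f_1f_2$ tends to
$f$ in some $\PW_R$, and Lemma \ref{lem wave}(b) applies.
\end{proof}

The second rests on the computation by which Hopf and Samelson \cite{HS} showed that
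$K/K_M$ has Euler characteristic zero if the ranks differ. We fix a $K_M$-invariant inner
product on $\kn$.

\begin{lemma}\label{lem J}
If $\rank K_M<\rank K$, then the complex Clifford algebra $\Cl(\kn)$ contains an odd,
self-adjoint, $K_M$-invariant element $J$ with $J^2=1$.
\end{lemma}
\begin{proof}
The map $1+\theta$ identifies $\kn$ with $\kk/(\kk\cap\km)$ as a representation of $K_M$.
Every $k\in K_M$ lies in a maximal torus of the connected group $K$, and the Lie algebra of
this torus is not contained in $\km$. So $k$ fixes a nonzero vector in $\kn$. Since
$\Cl(\kn)\cong\bigwedge\kn_\C$, the trace of the grading automorphism on the algebra
$\Cl(\kn)^{K_M}$ is
\[
\int_{K_M}\det(1-k|_{\kn})\,dk=0.
\]
This automorphism permutes the simple summands of the finite-dimensional $C^*$-algebra
$\Cl(\kn)^{K_M}$. Two summands that are interchanged contribute $0$ to the trace, and
contain the odd involution $(1,-1)$. A summand that is preserved has the form
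$\End(\C^{a|b})$ and contributes $(a-b)^2$. So $a=b$ for each of these, and each contains
an odd self-adjoint involution. Let $J$ be the sum of all these involutions.
\end{proof}

\subsection{Proof of Theorem \ref{thm index}}\label{sec proof}

We first keep the assumption that $\dim X$ and $l$ are even.

\emph{The case where $x$ lies in no compact subgroup.} In Lemma \ref{lem MS}, take
$f\in\PW_R$ with $f(0)=1$ and $R$ small. The pairing is zero by Lemma \ref{lem trace}.

\emph{The case where $P$ is not maximal cuspidal.} We have
$\cV=M\times_{K_M}(Y\times\kn)$. By polar decomposition, its metric is equivariantly
isometric to the one defined by the fixed inner product on $\kn$. So $J$ acts on $E_M$ as an
odd, self-adjoint, $M$-invariant involution that anticommutes with Clifford multiplication
by $TX_M$. We may therefore replace $D_M$ by $\frac12(D_M-JD_MJ)$, which anticommutes with
$J$. For even $f$, conjugation by $J$ then changes the sign of $\gamma f(D_M)$. By Lemma
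\ref{lem MS}, the pairing is zero, for every semisimple $x$. The element $J$ also identifies
the even and odd parts of $F_{AN}$, so the right hand side of \eqref{eq index} is zero too.

\emph{The case where $P$ is maximal cuspidal and $x\in T$.} Now $X_M$ is even-dimensional.
Let $D_M$ be the Dirac operator of an invariant Clifford connection on
$E_M=S_{AN}\otimes W_{AN}$. Choose an even function $\rho\in C_c^\infty(-1,1)$ equal to $1$
near $0$, and define $f_t\in\PW_1$ by
\[
\hat f_t(s):=\rho(s)\,(4\pi t)^{-1/2}e^{-s^2/4t}.
\]
As $t\downarrow0$, the difference $f_t-e^{-t\lambda^2}$ tends to zero in the Schwartz
topology, because its Fourier transform does. Lemmas \ref{lem MS} and \ref{lem trace} give
\[
\langle\Phi^P_x,\ind_G(D)\rangle=\lim_{t\downarrow0}\Tr\bigl(\chi\gamma f_t(D_M)x\bigr).
\]

Choose a compact, $T$-invariant domain in $X_M$ with smooth boundary that contains all
points within distance $2$ of $\supp\chi$. Let $V$ be its double. After a deformation to
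product form near the boundary, the metric, Clifford module and connection extend
$T$-equivariantly to $V$. By Lemma \ref{lem wave}(b), the trace above is unchanged if $D_M$
is replaced by $D_V$. As $V$ is closed, $f_t(D_V)-e^{-tD_V^2}$ tends to zero in trace norm.
Theorem \ref{thm local} now gives
\[
\langle\Phi^P_x,\ind_G(D)\rangle=\int_{X_M^x}\chi\AS_x.
\]
The restriction of $\chi$ to $X_M^x$ is an admissible choice of $\chi_x$, so this is
\eqref{eq index}.

\emph{The other parities.} If $\dim X$ and $l$ are both odd, pass to $G\times\R$,
$P\times\R$ and $X\times\R$. This does not change $M$, $N$ or the right hand side of
\eqref{eq index}. The index is multiplied by $\ind_\R(D_\R)$. Expanding the determinant in
\eqref{eq cocycle} along its last row shows that the cocycle becomes
$\Phi^P_x\#\epsilon$. By \eqref{eq suspension} the pairing is unchanged, so the even case
applies.

If $\dim X$ and $l$ have opposite parities, the pairing is zero by definition. For
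non-maximal $P$, the right hand side of \eqref{eq index} is zero by Lemma \ref{lem J}, as
above. For maximal $P$, the manifold $X_M$ is odd-dimensional. So is every component of
$X_M^x$, since $x\in T$ preserves orientation. The integrand has even degree, so its
integral is zero. \qed

\section{Notation}

\begin{itemize}
\item Section 2: the groups $K_M$, $T$, $Z$; the cocycle $\Phi^P_x$, of degree $l$; the
manifold $X_M$; the bundles $\cV$, $S_{AN}$, $F_{AN}$, $W_{AN}$; the density $\AS_x$.
\item Section 3: the slice $Y$; the algebras $\cA_G$, $\cA_M$, $\PW$; the function
$\tilde\kappa$; the operators $\eta(Q)$ and $q(Q)$.
\item Section 4: the trace $\tau_x$; the cutoff function $\chi$; the family $Q(\nu)$; the
bundle $E_M$, with grading $\gamma$ and operator $D_M$.
\end{itemize}

\end{document}
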